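\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator\HG{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\CH{CH}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\UU}{\mathcal U}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bM}{\mathbf M}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Infinitely many $R$-equivalence classes]{On the infinitude of $R$-equivalence classes of Galois extensions}
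\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do the $G$-Galois extensions of a finitely generated field fall into finitely many $R$-equivalence classes? They do if $G$ is abelian, and Krashen and Neftin asked whether they do for solvable $G$ over number fields. We show that finiteness fails already in transcendence degree one. For every curve $C$ of positive genus over a number field, there are a finite extension $k$ of that field and a semidirect product $G$ of two elementary abelian $p$-groups with infinitely many classes over $k(C)$. In particular, split extensions with abelian kernel do not preserve finiteness over $k(C)$, and no finite set of rational spaces parametrizes its $G$-Galois extensions.
\end{abstract}
\maketitle

\section{Introduction}

When a finite group $G$ has no generic extension over a field $K$, one may still hope to obtain all $G$-Galois extensions of $K$ by specializing finitely many extensions of rational function fields $K(t_1,\ldots,t_d)$. The first obstacle to this is $R$-equivalence. Two classes in $\HG^1(K,G)$ are \emph{directly $R$-equivalent} if some $\gamma(t)\in\HG^1(K(t),G)$ specializes to them at two unramified rational points, and \emph{$R$-equivalence} is the equivalence relation this generates. The specializations of one extension of $K(t_1,\ldots,t_d)$ all lie in one class, so a finite parametrizing set can exist only if $\HG^1(K,G)/R$ is finite.

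Krashen and Neftin \cite{KN} deduced from the theory of tori \cite{CTS} that $\HG^1(K,A)/R$ is finite, and that a finite parametrizing set exists, for every finite abelian $K$-group $A$ over a finitely generated field $K$ of characteristic $0$. They also treated several families of metacyclic groups. They then asked \cite[Problem 1.4]{KN} whether, over number fields, finiteness holds for all solvable groups, and in particular whether it passes from $H$ to $A\rtimes H$ for abelian $A$.

We show that both statements are false over function fields of curves over number fields.

\begin{theorem}\label{thm:curves}
Let $C$ be a smooth projective geometrically connected curve of positive genus over a number field $k_0$. Let $p$ be a prime such that $C$ has good reduction at all places over $p$, and one of these reductions has positive $p$-rank. Then there are a finite extension $k/k_0$ and a finite group $G=A\rtimes H$ of nilpotency class two, with $A$ and $H$ elementary abelian $p$-groups, such that $\HG^1(k(C),G)/R$ is infinite.
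\end{theorem}

Every curve of positive genus admits infinitely many such primes $p$, see Remark \ref{rem:primes}. In the theorem $k$ contains $\mu_p$, so $\HG^1(k(C),H)$ is a single $R$-equivalence class. Thus one split extension with abelian kernel turns one class into infinitely many. In genus zero nothing new can happen: substituting $t_0+u(t-t_0)$ for $t$ connects every class over $k(t)$ to a class over $k$. The problem over number fields themselves is not settled here. However, in characteristic $0$ they are the only finitely generated fields left:

\begin{theorem}\label{thm:fg}
For every prime $p$ there is a $p$-group $G=A\rtimes H$ as above with the following property. Every finitely generated field $L$ of characteristic $0$ which is not a number field has a finite extension $K$ for which $\HG^1(K,G)/R$ is infinite. Consequently, over every such $L$, for example $L=\Q(t)$, there is a finite $L$-group $G'$ of class two for which $\HG^1(L,G')/R$ is infinite.
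\end{theorem}

The classes we find cannot be told apart by zero-cycles, and hence not by unramified cohomology. The phenomenon also persists over algebraically closed fields of constants.

\begin{theorem}\label{thm:cycles}
The group $G$ of Theorem \ref{thm:fg} can be chosen so that the following also hold.
\begin{enumerate}
\item Let $X$ be a smooth projective compactification of $\SL_l/G$ over $\Q$. Over the function field $K$ of some elliptic curve over a number field, the map $X(K)/R\to\CH_0(X_K)$ has an infinite fiber.
\item Over the function field $K$ of some complex surface, $\HG^1(K,G)/R$ is uncountable.
\end{enumerate}
\end{theorem}

Unirational varieties with infinitely many $R$-equivalence classes over a finitely generated field were first constructed by Koll\'ar \cite[Example 5]{Kol04}; they are quartic hypersurfaces over $\Q(t)$. Recently Scavia, Tschinkel and Zhang \cite[Theorem 1.2]{STZ} found a conic bundle surface over $\Q(s,t)$ with infinitely many classes in one rational equivalence class. Both constructions choose equations which degenerate along a divisor of the base, so that $R$-equivalence is controlled by a curve of genus one. We too end by specializing to a variety without rational curves. But $\SL_l/G$ is defined over $\Q$, and so does not degenerate along any such divisor. To our knowledge, no finite group with infinitely many classes over a finitely generated field of characteristic $0$ was previously known.

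Our approach uses a valuation of $K$ of residue characteristic $p$ instead. As in Saltman's counterexample to Noether's problem \cite{Sal}, the group $G$ is built so that a $G$-Galois extension supplies elements of $K^\times$ whose symbols satisfy prescribed linear relations in $K_2(K)/p$. We take relations which hold in the function field of $J\times Y$, where $J$ is the Jacobian of $C$ and $Y$ is an auxiliary curve. Two derivations of $K$ modulo $p$ turn the symbols into a matrix of rank two. The main step, in \S\ref{sec:symbols}, shows that such a matrix determines a point of $J$ modulo $p$. This point is an invariant of $R$-equivalence (Theorem \ref{thm:invariant}), and it takes infinitely many values since $J(k(C))$ is infinite. A curve has only one geometric derivation. The second is differentiation with respect to a uniformizer of $k$, which makes sense modulo $p$ when $k$ is highly ramified.

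Differential forms in characteristic $p$ were introduced into rationality problems by Koll\'ar \cite{Kol95}, and are used against $R$-triviality in \cite{FL}. Their relation to $K_2$ in mixed characteristic goes back to Bloch and Kato \cite{BK}. That symbols of rank two with values in $\F_p$ come from valuations is a basic fact of birational anabelian geometry, cf.\ \cite{AEJ,BT,Top}. We need values in arbitrary fields of characteristic $p$, where derivations appear as a second source (Theorem \ref{thm:rank-two}).

\section{Preliminaries}

\subsection{Setup}\label{sec:setup}
Fix a prime $p$. For a field $K$, put $k_2(K)=K_2(K)/p$. If $K$ has characteristic $0$ and contains a chosen primitive $p$-th root of unity, then $\HG^1(K,\F_p)=K^\times/K^{\times p}$, and by the Merkurjev--Suslin theorem \cite{MS} the cup product identifies $k_2(K)$ with $\HG^2(K,\F_p)$. By Milnor's split exact sequence \cite[Theorem 2.3]{Mil}, an element of $k_2(K(t))$ whose tame symbols at all closed points of $\mathbb A^1_K$ vanish comes from $k_2(K)$. We write $x\wedge y$ for the determinant of two vectors of length two.

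By a \emph{valued field} we mean a field $K$ of characteristic $0$ with a valuation $v:K^\times\to\mathbb R$ such that $v(p)=1$. Its valuation ring is denoted by $\OO_v$ and its residue field by $\kappa$. The valuation of a vector or matrix is the least valuation of an entry. The \emph{reduction} of a nonzero vector or matrix is the point of projective space over $\kappa$ obtained by scaling it to have valuation $0$ and reducing. For $s\in\mathbb R$, the Gauss valuation $v_s$ on $K(t)$ is given by $v_s(\sum a_it^i)=\min_i(v(a_i)+is)$.

The next lemma is the usual specialization of $R$-equivalence, in the Newton polygon form that also appears in the proof of \cite[Proposition 3.1]{STZ}.

\begin{lemma}\label{lem:newton}
Let $K$ be a valued field, and $Z$ a closed subscheme of a projective space over $\F_p$. Let $\mathbf e(t)$ be a vector over $K(t)$ which is regular and nonzero at $0$ and $\infty$, and whose reduction with respect to every $v_s$ lies on $Z$. Then the reductions of $\mathbf e(0)$ and $\mathbf e(\infty)$ are equal, or are joined by a chain of rational curves on $Z$ over $\overline\kappa$.
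\end{lemma}
\begin{proof}
Clearing denominators gives a polynomial vector $\mathbf h(t)=\sum\mathbf h_it^i$, whose first and last nonzero coefficients are proportional to $\mathbf e(0)$ and $\mathbf e(\infty)$. Extend $v$ to $\overline K$. Consider an edge of the lower convex hull of the points $(i,v(\mathbf h_i))$, say from $i$ to $j$ and of slope $-s$. Choose $c,c'\in\overline K$ with $v(c)=s$ and $v(c')=-v_s(\mathbf h)$. Reducing the coefficients of $c'\mathbf h(ct)$ gives a nonzero polynomial vector which satisfies the equations of $Z$. It defines a morphism $\PP^1_{\overline\kappa}\to Z$ sending $0$ and $\infty$ to the reductions of $\mathbf h_i$ and $\mathbf h_j$. The successive edges give the chain.
\end{proof}

\subsection{Derivations modulo $p$}
\begin{defn}
Let $\Lambda$ be a subring of a valued field $K$, with fraction field $K$. A \emph{derivation modulo $p$} of $\Lambda$ is an additive map $D:\Lambda\to\Lambda$ such that for all $a,b\in\Lambda$,
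\[ v(Da)\geq v(a),\qquad v\bigl(D(ab)-aDb-bDa\bigr)\geq v(ab)+1. \]
\end{defn}

Given two such maps $D_1,D_2$, put $\ell(a)=(D_1a/a,\,D_2a/a)\in\OO_v^2$ for $0\neq a\in\Lambda$. Modulo $p$ we have $\ell(ab)\equiv\ell(a)+\ell(b)$, so $\ell$ induces a homomorphism $K^\times\to(\OO_v/p)^2$. If $a$, $b$ and $a+b$ are nonzero, the additivity of $D_1$ and $D_2$ gives the exact identity
\begin{equation}\label{equ:log}
a\bigl(\ell(a)-\ell(a+b)\bigr)+b\bigl(\ell(b)-\ell(a+b)\bigr)=0.
\end{equation}
Hence the two vectors in parentheses have determinant $0$. This is the Steinberg relation for $a/(a+b)$, so we obtain a homomorphism
\[ \lambda:k_2(K)\to\OO_v/p,\qquad \lambda\{a,b\}=\ell(a)\wedge\ell(b). \]
For $\eps\leq1$, the condition $v(\lambda(\beta))<\eps$ does not depend on the lift of $\lambda(\beta)$ to $\OO_v$.

If $D_1,D_2$ are derivations modulo $p$ of $K$, let them act on $K[t]$ coefficientwise. They are then derivations modulo $p$ of $K[t]$ for all the valuations $v_s$ simultaneously. The resulting maps $\lambda_s:k_2(K(t))\to\OO_{v_s}/p$ agree with $\lambda$ on $k_2(K)$.

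\subsection{Rigid elements}
We use the following case of a theorem of Arason, Elman and Jacob.

\begin{theorem}[{\cite[Theorem 2.16]{AEJ}}]\label{thm:AEJ}
Let $F$ be a field, and $T\leq T_1\leq F^\times$ subgroups with $-1\in T$. Suppose that $1+a\in T\cup aT$ for all $a\in F^\times\setminus T_1$. Then $F$ has a valuation ring $(\OO,\fm)$ such that $1+\fm\subseteq T$ and $[\OO^\times T_1:T_1]\leq2$.
\end{theorem}

\section{Symbols of rank two}\label{sec:symbols}

\subsection{Valuations and derivations}
In case (b) of the following theorem, $\theta$ is given on units by the logarithmic derivative for a pair of derivations of the residue field. The construction of $\Phi$ is in the spirit of the classical description of collinearity-preserving maps by places, cf.\ \cite{CV}.

\begin{theorem}\label{thm:rank-two}
Let $F$ be a field, $\Omega$ a field of characteristic $p$, and $\theta:F^\times\to\Omega^2$ a homomorphism with $\theta(-1)=0$ and $\theta(a)\wedge\theta(1+a)=0$ for all $a\neq0,-1$. Let $f,g\in F^\times$ satisfy $\theta(f)\wedge\theta(g)\neq0$. Then $F$ has a valuation ring $(\OO,\fm)$ with one of the following properties:
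\begin{enumerate}
\item[(a)] $g\notin F^{\times p}(1+\fm)$, and $f,g$ do not both lie in $F^{\times p}\OO^\times$;
\item[(b)] there is a ring homomorphism $\Phi:\OO\to\Omega$ with kernel $\fm$ such that the map $a\mapsto\Phi(a)\theta(a)$, extended by $0\mapsto0$, is additive on $\OO$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\theta(a)\neq0$, then $a\neq-1$ and $\theta(1+a)=c(a)\theta(a)$ for a unique $c(a)\in\Omega$. Put
\[ \phi(a)=\frac{c(a)}{1-c(a)}\in\Omega\cup\{\infty\}. \]
Thus, whenever $\theta(a)\neq\theta(b)$, we have $a+b\neq0$, and $\theta(a+b)$ is the barycenter of $\theta(a)$ and $\theta(b)$ with weights in the ratio $1:\phi(b/a)$. In particular $\phi(1/a)=1/\phi(a)$. Call $u$ \emph{moderate} if $\theta(u)\neq0$ and $\phi(u)\neq0,\infty$. Call $a,b$ \emph{independent} if $\theta(a)\wedge\theta(b)\neq0$.

Suppose first that no two moderate elements are independent. Choose linear coordinates $\theta=(\chi,\psi)$ so that $\chi$ vanishes on the moderate elements. If $\theta(a)\neq0$ and $a$ is not moderate, then $\theta(1+a)\in\{0,\theta(a)\}$. For odd $p$, apply Theorem \ref{thm:AEJ} to $T=\ker\theta$ and $T_1=\ker\chi$. Since $F^\times/T_1$ is killed by $p$, we get $\OO^\times\subseteq T_1$, and (a) follows.

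For $p=2$, the tensor $\chi(f)\otimes\psi(g)-\chi(g)\otimes\psi(f)\in\Omega\otimes_{\F_2}\Omega$ is nonzero, as its image in $\Omega$ is. So there are $\F_2$-linear maps $\mu,\nu:\Omega\to\F_2$ such that $\theta'=(\mu\chi,\nu\psi)$ sends $f,g$ to a basis of $\F_2^2$. If $\theta'(a)\neq0$, then $\theta'(1+a)\in\{0,\theta'(a)\}$. Indeed, this was noted above if $a$ is not moderate, and for moderate $a$ both vectors lie in $0\times\F_2$. Theorem \ref{thm:AEJ} with $T=T_1=\ker\theta'$ now gives (a).

Henceforth assume that two independent moderate elements exist. We prove (b) in three steps.

\smallskip
\emph{Step 1. If $x,y$ are independent, then}
\begin{align}
\phi(xy)&=\phi(x)\phi(y)&&\text{unless }\{\phi(x),\phi(y)\}=\{0,\infty\},\label{equ:mult}\\
\phi\bigl((1+x)/y\bigr)&=(1+\phi(x))/\phi(y)&&\text{if $\phi(x)\neq\infty$ and $y$ is moderate.}\label{equ:add}
\end{align}
Let $a_0,a_1,a_2$ have noncollinear images under $\theta$. Then $\theta(a_0+a_1)\neq\theta(a_2)$, so $a_0+a_1+a_2\neq0$. Let $(r_0,r_1,r_2)$ be the barycentric coordinates of $\theta(a_0+a_1+a_2)$ in this triangle. This point lies on the line through $\theta(a_i+a_j)$ and the third vertex, for each pair $i\neq j$. Therefore
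\[ r_j=r_i\,\phi(a_j/a_i)\ \text{ if }\phi(a_j/a_i)\neq\infty,\qquad r_i=0\ \text{ if }\phi(a_j/a_i)=\infty, \]
and $\phi((a_0+a_1)/a_2)=(r_0+r_1)/r_2$. Take the triple $(1,x,xy)$ with $\phi(x),\phi(y)$ finite. Then $r_1=r_0\phi(x)$ and $r_2=r_1\phi(y)$. As $r_0+r_1+r_2=1$, we have $r_0\neq0$, so $\phi(xy)=r_2/r_0=\phi(x)\phi(y)$. If $\phi(x),\phi(y)$ are both nonzero, apply this to $1/x,1/y$. This proves \eqref{equ:mult}. The triple $(1,x,y)$ gives \eqref{equ:add}.

\smallskip
\emph{Step 2. Extension of $\phi$ to $F^\times$.} For $a\in F^\times$, choose a moderate $u$ with $\theta(u)\notin\Omega\theta(a)$, and put $\Phi(a)=\phi(au)/\phi(u)$. If $\theta(a)\neq0$, this equals $\phi(a)$ by \eqref{equ:mult}. If $\theta(a)=0$ and $u,u'$ are independent and moderate, then
\[ \phi(au)\phi(u')=\phi(auu')=\phi(au')\phi(u). \]
Two dependent moderate elements are both independent of a third. So $\Phi(a)$ does not depend on $u$. Using $1/u$, we see that $\Phi(1/a)=1/\Phi(a)$.

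We claim that $\Phi(ab)=\Phi(a)\Phi(b)$ unless $\{\Phi(a),\Phi(b)\}=\{0,\infty\}$. For independent $a,b$ this is \eqref{equ:mult}. If they are dependent and, say, $\theta(b)\neq0$, choose a moderate $u$ independent of $b$ and apply \eqref{equ:mult} to $au,b$. If $\theta(a)=\theta(b)=0$, apply it to $au,bu'$ for independent moderate $u,u'$, noting that $uu'$ is moderate. This proves the claim.

Hence $\OO=\{0\}\cup\{a\in F^\times\mid\Phi(a)\neq\infty\}$ is closed under multiplication, and contains $a$ or $1/a$ for every $a\in F^\times$. Make $\Omega\oplus\Omega^2$ into a ring in which $\Omega^2$ is an ideal of square zero. Then the map
\[ \Psi:\OO\to\Omega\oplus\Omega^2,\qquad \Psi(a)=\Phi(a)\cdot(1,\theta(a)),\quad\Psi(0)=0, \]
is multiplicative.

\smallskip
\emph{Step 3. If $a\in\OO$, then $1+a\in\OO$ and $\Psi(1+a)=1+\Psi(a)$.} We may assume $a\neq0$. Suppose $\theta(a)\neq0$. By \eqref{equ:add} and Step 2,
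\[ \Phi(1+a)=1+\phi(a)=1/(1-c(a))\in\Omega^\times. \]
Hence $\Phi(1+a)\theta(1+a)=\phi(a)\theta(a)$, as required. Writing $x+y=x(1+y/x)$, with $x,y$ ordered so that $y/x\in\OO$, we deduce:
\begin{itemize}
\item[$(*)$] If $\theta(x)\neq\theta(y)$, then $x+y\in\OO$ if and only if $x,y\in\OO$, and in that case $\Psi(x+y)=\Psi(x)+\Psi(y)$.
\end{itemize}
Now suppose $\theta(a)=0$. Choose a moderate $u$, with $\theta(u)\neq\theta(1+a)$ in case $a\neq-1$. As $\theta(1+u)=c(u)\theta(u)\neq0$, two applications of $(*)$ show that $1+u+a\in\OO$ and
\[ \Psi(1+u+a)=1+\Psi(u)+\Psi(a). \]
For $a=-1$ this is the assertion. For $a\neq-1$ the assertion follows by applying $(*)$ to $1+a$ and $u$.

By Steps 2 and 3, $\OO$ is a valuation ring and $\Psi$ is a ring homomorphism. A nonzero $a\in\OO$ is a unit exactly when $\Phi(a)\neq0$. This proves (b).
\end{proof}

\subsection{Recovering a point from a symbol}\label{sec:recover}
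Let $J$ be an abelian variety over a number field $k_0\subset\overline\Q$, with good reduction at all places over $p$. Choose a positive integer $m$ prime to $p$ such that $J$ has good reduction away from $m$. Let $f\in k_0(J)^\times$ be a function whose divisor is divisible by $p$. Let $Y$ be the plane curve
\begin{equation}\label{equ:Y}
h^p+mgh=g(1+g)^p
\end{equation}
in the coordinates $g,h$. It is geometrically integral by Eisenstein's criterion at $g=0$. Put $F=\overline\Q(J\times Y)$. The curve $Y$ is chosen so as to exclude case (a) of Theorem \ref{thm:rank-two}:

\begin{lemma}\label{lem:fg}
For every valuation ring $(\OO,\fm)$ of $F$, either $g\in F^{\times p}(1+\fm)$, or $g\in\OO^\times$ and $f\in F^{\times p}\OO^\times$.
\end{lemma}
\begin{proof}
Write \eqref{equ:Y} as $h^p=gw$, where $w=(1+g)^p-mh$. If $g\in\fm$, then $h\in\fm$, so $w\in1+\fm$. If $g'=1/g\in\fm$, then $h'=h/g^p$ satisfies
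\[ h'^{\,p}+mg'^{\,j}h'=g'^{\,j}(1+g')^p,\qquad j=p^2-p-1\geq1. \]
So $h'\in\fm$, and $w=g^p((1+g')^p-mh')\in g^p(1+\fm)$. If $g\in\OO^\times$ and $m\in\fm$, then $\bar g(1+\bar g)^p=\bar h^p$ in the residue field. So $\bar g$ is a $p$-th power; this holds also if $\bar g=-1$, as $\overline\Q\subset F$. In these three cases $g\in F^{\times p}(1+\fm)$.

In the remaining case $g,m\in\OO^\times$, and $J$ has a smooth projective model over $\OO\cap k_0$. Constants are $p$-th powers in $F$, so we may scale $f$ to make its divisor on this model divisible by $p$. The local ring of the model at the center of $\OO$ is factorial, so $f$ is a $p$-th power times a unit of that ring.
\end{proof}

Let $\JJ$ be the abelian scheme over $\OO_{k_0}\otimes\Z_{(p)}$ extending $J$. We regard it as a projective $\Z_{(p)}$-scheme. Its geometric fibers contain no rational curves, as their reduced connected components are abelian varieties. Embed $\JJ$ in $\PP^n_{\Z_{(p)}}$ by a basis of sections of a very ample line bundle, and let $z_0=1,z_1,\ldots,z_n\in k_0(J)$ be the affine coordinates. They are linearly independent over $\Q$, and hence so are
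\[ (y_0,\ldots,y_{2n+1}):=(z_0,\ldots,z_n,gz_0,\ldots,gz_n). \]

Let $S\subseteq F^\times$ be a subset containing $f$, $g$, the $y_i$, and the sums $y_i+y_j$ for $i<j$. Let $\RR_S$ be the space of finitely supported $(c_{ab})\in\F_p^{S\times S}$ such that $\sum c_{ab}\{a,b\}=0$ in $k_2(F)$.

\begin{defn}
A matrix $B=(B(a,b))_{a,b\in S}$ over an $\F_p$-algebra is \emph{admissible} if its $3\times3$ minors vanish and $\sum c_{ab}B(a,b)=0$ for all $(c_{ab})\in\RR_S$.
\end{defn}

For an $S\times S$ matrix $B$ over any commutative ring, put $\theta_B(a)=(B(a,g),B(f,a))$. Let $\bM(B)$ be the matrix of the linear system
\begin{equation}\label{equ:system}
\bigl(\theta_B(y_i)-\theta_B(y_i+y_j)\bigr)X_i+\bigl(\theta_B(y_j)-\theta_B(y_i+y_j)\bigr)X_j=0,\qquad 0\leq i<j\leq2n+1,
\end{equation}
which has two rows for each pair $i<j$. Each choice of $2n+1$ rows gives a vector of $2n+2$ signed maximal minors, of which we keep the first $n+1$. These vectors are the columns of an $(n+1)\times q$ matrix $\bE(B)$, whose entries are integer polynomials in the entries of $B$. Over a field, Cramer's rule shows:
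\begin{itemize}
\item[$(\dagger)$] If $(w_0,\ldots,w_{2n+1})$ is a nonzero solution of \eqref{equ:system}, then each column of $\bE(B)$ is a multiple of $(w_0,\ldots,w_n)$.
\end{itemize}
Let $Z\cong\JJ_{\F_p}\times\PP^{q-1}$ be the scheme of $(n+1)\times q$ matrices of rank one, up to scalars, whose column space is a point of $\JJ_{\F_p}$. It is closed in the projective space of all such matrices.

\begin{prop}\label{prop:finite}
There is a finite set $S$ as above with the following property. If $B$ is an admissible matrix over a field $\Omega$ of characteristic $p$ and $B(f,g)\neq0$, then:
\begin{enumerate}
\item $\Omega\neq\F_p$;
\item $\bE(B)$ is nonzero and defines a point of $Z(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (1) and (2) for $S=F^\times$. Then $B$ is given by a homomorphism $k_2(F)\to\Omega$. It is alternating, because $-1\in F^{\times p}$. Put $\theta=\theta_B$. The vanishing of the minor with rows $f,g,a$ and columns $f,g,b$ says that
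\[ \theta(a)\wedge\theta(b)=B(f,g)\,B(a,b). \]
Since $\{a,1+a\}=\{-a,1+a\}=0$ in $k_2(F)$, Theorem \ref{thm:rank-two} applies to $\theta$. Case (a) contradicts Lemma \ref{lem:fg}, so we have $\OO$ and $\Phi$ as in (b). The residue field of $\OO$ embeds in $\Omega$, and so has characteristic $p$. It contains $\overline\F_p$ because $\overline\Q\subset F$. This proves (1).

The additivity in (b) gives $\theta(1+\fm)=0$. As $\theta(g)\neq0$, Lemma \ref{lem:fg} shows that $g\in\OO^\times$. Let $z$ be one of the $z_i$ of least valuation, and put $w_i=\Phi(y_i/z)$. Then $(w_0:\cdots:w_n)\in\JJ(\Omega)$. By (b), applied to $y_i/z$ and $y_j/z$, the vector $w=(w_i)$ solves \eqref{equ:system}.

We claim that $w$ spans the solution space. Suppose $w_i\neq0$ and $\theta(y_i)\neq\theta(y_j)$. In the equation for this pair, the coefficient vectors of $X_i$ and $X_j$ are distinct. The second cannot vanish, since then the first would too, $w$ being a solution. So a solution with $X_i=0$ has $X_j=0$. Now take a solution whose coordinate at $z$ vanishes. As $\theta(z)\neq\theta(gz)$, its coordinate at $gz$ vanishes. The coordinates of $w$ at $z$ and $gz$ are both nonzero, and each $\theta(y_j)$ differs from one of $\theta(z),\theta(gz)$. Hence the solution is zero, proving the claim. Thus $\bM(B)$ has rank $2n+1$, so one of the vectors of minors is a nonzero multiple of $w$. Together with $(\dagger)$, this proves (2).

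Finally, (1) and (2) are first-order statements about $\Omega$ and a fixed finite set of entries of $B$. Each equation in the definition of admissibility involves finitely many entries. If there were a counterexample for every finite $S$, the compactness theorem of first-order logic would therefore give one for $S=F^\times$.
\end{proof}

Fix such a finite set $S$. The proposition extends to matrices which are admissible only modulo $p$, as long as $B(f,g)$ has small valuation.

\begin{cor}\label{cor:approx}
There is $0<\eps<1$ with the following property. Let $K$ be a valued field, and $B$ an $S\times S$ matrix over $\OO_v$ which is admissible modulo $p$ and satisfies $v(B(f,g))<\eps$. Then $\bE(B)\neq0$, and its reduction lies in $Z(\kappa)$ and depends only on $B$ modulo $p$.
\end{cor}
\begin{proof}
Let $I$ be the ideal in the integer polynomial ring on the entries of $B$ generated by $p$ and the equations of admissibility. Put $\delta=B(f,g)$. Let $W_1,W_2,\ldots$ be finitely many integer forms of a common degree $d\geq1$ which define $Z$ modulo $p$. By Proposition \ref{prop:finite}(2) and the Nullstellensatz, there is $N\geq1$ such that
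\[ \delta^N\in I+(\text{entries of }\bE),\qquad \bigl(\delta\,W_i(\bE)\bigr)^N\in I\quad\text{for all }i. \]
Put $\eps=1/(N(dN+1))$. At the given matrix $B$, elements of $I$ have valuation at least $1$. The first relation then gives $v(\bE(B))<N\eps<1$, so the reduction of $\bE(B)$ depends only on $B$ modulo $p$. The second gives
\[ v\bigl(W_i(\bE(B))\bigr)>1/N-\eps=dN\eps>d\,v(\bE(B)), \]
so the reduction lies on $Z$.
\end{proof}

\section{An invariant of $R$-equivalence}\label{sec:invariant}

We keep the notation of \S\ref{sec:recover}, including $S$ and $\eps$.

\subsection{The group}\label{sec:group}
Let $V=\F_p^S$ and $U=\Hom(\RR_S,\F_p)$. For $x,y\in V$, let $\langle x,y\rangle\in U$ be the map $(c_{ab})\mapsto\sum c_{ab}x_ay_b$. Let $H=V$ act on $A=V\oplus U$ by
\[ x\cdot(y,u)=(y,\,u+\langle x,y\rangle), \]
and put $G=A\rtimes H$. This is the central extension of $V\times V$ by $U$ with cocycle $((x,y),(x',y'))\mapsto\langle x,y'\rangle$.

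Let $K$ be a field containing $\Q(\mu_{2p})$, so that $-1\in K^{\times p}$. An element of $\HG^1(K,V\times V)$ is a family of classes $\xi_a,\eta_a\in K^\times/K^{\times p}$, $a\in S$. The obstruction to lifting it to $G$ is the cup product in $\HG^2(K,U)$ defined by $\langle\,,\rangle$. By \S\ref{sec:setup}, a lift exists if and only if
\begin{equation}\label{equ:relations}
\sum c_{ab}\{\xi_a,\eta_b\}=0\ \text{ in }k_2(K)\qquad\text{for all }(c_{ab})\in\RR_S.
\end{equation}
For $\alpha\in\HG^1(K,G)$, we call the corresponding $\xi_a,\eta_a$ the \emph{Kummer classes} of $\alpha$, and put
\[ \beta(\alpha)=\{\xi_f,\eta_g\}\in k_2(K). \]

Over $F$, the classes $\xi_a=\eta_a=a$ satisfy \eqref{equ:relations} by the definition of $\RR_S$. Choose a lift to $\HG^1(F,G)$ and spread it out. We obtain a number field $k_1\supseteq k_0(\mu_{2p})$, a dense open subset $\UU\subseteq(J\times Y)_{k_1}$ on which all $a\in S$ are units, and a $G$-torsor $\tau$ over $\UU$. For every field $K\supseteq k_1$ and $(Q,P)\in\UU(K)$, the fiber $\tau(Q,P)\in\HG^1(K,G)$ has Kummer classes $\xi_a=\eta_a=a(Q,P)$.

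The next lemma is a case of the criterion of Saltman and Bogomolov \cite{Sal,Bog} for a Brauer class to be unramified.

\begin{lemma}\label{lem:constant}
Let $K\supseteq k_1$ and $\gamma\in\HG^1(K(t),G)$. Then $\beta(\gamma)$ comes from $k_2(K)$.
\end{lemma}
\begin{proof}
Let $\partial$ be the tame symbol at a closed point of $\mathbb A^1_K$ with residue field $K'$, and let $\chi:K'^\times\to\F_p$ be a homomorphism. Choose a uniformizer and representatives of the Kummer classes of $\gamma$. Let $i_a,j_a$ be the orders of $\xi_a,\eta_a$, and $\bar\xi_a,\bar\eta_a$ their leading coefficients. Since $\chi(-1)=0$, the matrix
\[ B(a,b)=\chi(\partial\{\xi_a,\eta_b\})=j_b\,\chi(\bar\xi_a)-i_a\,\chi(\bar\eta_b) \]
over $\F_p$ has rank at most two. It is admissible by \eqref{equ:relations}, so $B(f,g)=0$ by Proposition \ref{prop:finite}(1). As $\chi$ is arbitrary, $\partial\beta(\gamma)$ vanishes in $K'^\times/K'^{\times p}$. The lemma follows from Milnor's sequence.
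\end{proof}

\subsection{The invariant}
Let $K\supseteq k_1$ be a valued field with two derivations modulo $p$, and let $\ell,\lambda$ be the associated maps. Put
\[ \mathcal X=\{\alpha\in\HG^1(K,G)\mid v(\lambda(\beta(\alpha)))<\eps\}. \]
For $\alpha\in\mathcal X$, choose representatives of its Kummer classes, and put $B_\alpha(a,b)=\ell(\xi_a)\wedge\ell(\eta_b)$. Modulo $p$ this is $\lambda\{\xi_a,\eta_b\}$. Hence $B_\alpha$ modulo $p$ depends only on $\alpha$, and it is admissible by \eqref{equ:relations}. By Corollary \ref{cor:approx}, the reduction of $\bE(B_\alpha)$ is a well defined point of $Z(\kappa)$. Let $\rho(\alpha)\in\JJ(\kappa)$ be its projection.

\begin{theorem}\label{thm:invariant}
The set $\mathcal X$ is a union of $R$-equivalence classes, and $\rho$ is constant on each of them. If $(Q,P)\in\UU(K)$ and $v(\lambda\{f(Q),g(P)\})<\eps$, then $\tau(Q,P)\in\mathcal X$ and $\rho(\tau(Q,P))$ is the reduction of $Q$.
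\end{theorem}

\begin{proof}
Let $\alpha\in\mathcal X$ be directly $R$-equivalent to $\alpha'$. After a change of the variable $t$, they are the specializations at $0$ and $\infty$ of some $\gamma\in\HG^1(K(t),G)$ which is unramified there. So the Kummer classes of $\gamma$ are represented by polynomials $\xi_a(t),\eta_a(t)$ with nonzero constant terms and degrees divisible by $p$. Their constant terms represent the Kummer classes of $\alpha$, and their leading coefficients those of $\alpha'$. By Lemma \ref{lem:constant}, $\beta(\gamma)$ is constant, so it is equal to both $\beta(\alpha)$ and $\beta(\alpha')$. In particular $\alpha'\in\mathcal X$.

Let the two derivations act on $K[t]$ coefficientwise, and put
\[ B_t(a,b)=\ell(\xi_a(t))\wedge\ell(\eta_b(t))\in K(t). \]
The matrix $B_t$ is regular at $0$ and $\infty$, with values $B_\alpha$ and $B_{\alpha'}$. For each $s\in\mathbb R$, its entries lie in $\OO_{v_s}$ and reduce modulo $p$ to $\lambda_s\{\xi_a(t),\eta_b(t)\}$. Hence it is admissible over $\OO_{v_s}/p$. Moreover $B_t(f,g)$ reduces to $\lambda_s(\beta(\gamma))=\lambda(\beta(\alpha))$, so $v_s(B_t(f,g))<\eps$. By Corollary \ref{cor:approx}, the reduction of $\bE(B_t)$ with respect to each $v_s$ lies on $Z$. By Lemma \ref{lem:newton}, the reductions of $\bE(B_\alpha)$ and $\bE(B_{\alpha'})$ are equal or joined by rational curves on $Z$. The projection $Z\to\JJ$ contracts these curves, so $\rho(\alpha)=\rho(\alpha')$.

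Now let $\alpha=\tau(Q,P)$. Then $\beta(\alpha)=\{f(Q),g(P)\}$, so $\alpha\in\mathcal X$. Use the representatives $\xi_a=\eta_a=a(Q,P)$. Then $\theta_{B_\alpha}(a)$ is the image of $\ell(a(Q,P))$ under a linear map that does not depend on $a$. By \eqref{equ:log}, the vector $(y_i(Q,P))_i$ solves the system \eqref{equ:system} for $B_\alpha$. By $(\dagger)$, the columns of $\bE(B_\alpha)$ are multiples of $(z_0(Q),\ldots,z_n(Q))$. So $\rho(\alpha)$ is the reduction of $Q$.
\end{proof}

\section{Examples}

\subsection{Curves over number fields}\label{sec:curves}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Fix a valuation $v$ of $\overline\Q$ with $v(p)=1$ at which the reduction $\bar C$ has positive $p$-rank. Let $J$ be the Jacobian of $C$. After enlarging $k_0$, we have an Abel--Jacobi map $\iota:C\to J$ with $\iota(c_0)=0$ for some $c_0\in C(k_0)$. Reduction is surjective on the geometric $p$-torsion points of an abelian scheme, and $\iota^*:\Pic^0(J)\to\Pic^0(C)$ is an isomorphism. So, after enlarging $k_0$ again, there is $\LL\in\Pic^0(J)$ of order $p$ such that $\iota^*\LL$ has nontrivial reduction at $v$. Write $\LL=\OO(\Delta)$, and let $f\in k_0(J)^\times$ have divisor $p\Delta$. From $J$ and $f$ we obtain $\eps$, $G$, $k_1$, $\UU$ and $\tau$ as in \S\ref{sec:recover} and \S\ref{sec:group}.

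We are free to enlarge $k_1$, as this changes neither $G$ nor $\eps$. So we may assume that the image of $\UU$ in $J$ contains a point $Q_0\in J(k_1)$, and that the separable polynomial $h^p+mh-2^p$ has a root in the residue field of $k_1$ at $v$.

We next construct a valued field $\hat K$. Extend $v$ to $k_1(C)$ using the special fiber of the smooth model of $C$. Choose $x_1\in k_1(C)$ whose reduction is a separating element of the function field of $\bar C$. For use in \S\ref{sec:fg}, fix $r\geq1$, and let $K_1$ be the completion of $k_1(C)(x_2,\ldots,x_r)$ for the Gauss extension of $v$; for the present proof $r=1$ suffices. A uniformizer $\pi_1$ of $k_1$ is also one of $K_1$. Since $x_1$ is \'etale at the generic point of $\bar C$, the derivation $\partial/\partial x_1$ preserves the valuation ring. It therefore extends to $K_1$ and does not decrease valuations.

Let $e>1/\eps$ be a multiple of $p$, and put $\hat K=K_1(\pi)$ with $\pi^e=\pi_1$. For $c_i\in K_1$ we have $v(\sum_{i<e}c_i\pi^i)=\min_iv(c_i\pi^i)$. Define
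\[ D_1\Bigl(\sum_{i=0}^{e-1}c_i\pi^i\Bigr)=\sum_{i=0}^{e-1}\frac{\partial c_i}{\partial x_1}\pi^i,\qquad
D_2\Bigl(\sum_{i=0}^{e-1}c_i\pi^i\Bigr)=\sum_{i=0}^{e-1}i\,c_i\pi^i. \]
Neither map decreases valuations, and $D_1$ is a derivation. For $a=c\pi^i$ and $b=c'\pi^j$ with $0\leq i,j<e$, the difference $D_2(ab)-aD_2b-bD_2a$ is $0$ or $-eab$. As $p\mid e$, both maps are derivations modulo $p$ of $\hat K$.

By Hensel's lemma, $Y$ has a point $P$ over $\hat K$ with $g(P)=1+\pi$. Its coordinates generate a number field $k$ over $k_1$, and $k(C)\subset\hat K$. Different values of $e$ give different values of $g(P)$, so for large $e$ we have $(Q_0,P)\in\UU$. For $\nu\in\Z$ prime to $p$, consider the morphism
\[ Q_\nu=Q_0+\nu\iota:C\to J \]
as a point of $J(k_1(C))$. It sends $c_0$ to $Q_0$, so $(Q_\nu,P)\in\UU(k(C))$. Put
\[ \alpha_\nu=\tau(Q_\nu,P)\in\HG^1(k(C),G). \]

The function $f(Q_\nu)\in k_1(C)$ has divisor $pQ_\nu^*\Delta$, and $Q_\nu^*\LL\cong\iota^*\LL^{\otimes\nu}$ has nontrivial reduction. Scale $f(Q_\nu)$ by a constant of $k_1$ so that it is a unit at $v$. Its reduction then has divisor $p$ times a nonprincipal divisor, so it is not a $p$-th power and its derivative is nonzero. Therefore
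\[ \ell(f(Q_\nu))=(u_\nu,0)\ \text{ with }v(u_\nu)=0,\qquad \ell(g(P))=\bigl(0,\pi/(1+\pi)\bigr). \]
It follows that $v(\lambda\{f(Q_\nu),g(P)\})=v(\pi)\leq1/e<\eps$. By Theorem \ref{thm:invariant}, the $R$-equivalence class of $\alpha_\nu$ over $\hat K$ determines the reduction $\bar Q_0+\nu\bar\iota$ of $Q_\nu$. These reductions are distinct, as $\bar\iota$ is nonconstant. So the $\alpha_\nu$ are pairwise inequivalent over $\hat K$, and hence over $k(C)$.
\end{proof}

\begin{remark}\label{rem:primes}
A standard argument gives infinitely many primes $p$ as in Theorem \ref{thm:curves}. Let $g_C>0$ be the genus, and fix a prime $p'>2g_C$. Let $p>4g_C^2$ be a prime of good reduction, different from $p'$, which splits completely in $k_0(J[p'])$. The trace of Frobenius at a place over $p$ is congruent to $2g_C$ modulo $p'$, so it is nonzero. Its absolute value is at most $2g_C\sqrt p<p$, so it is prime to $p$. Thus some eigenvalue of Frobenius is a $p$-adic unit, and the $p$-rank is positive.
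\end{remark}

\subsection{Finitely generated fields}\label{sec:fg}
Given $p$, let $C$ be an elliptic curve over $\Q$ with good ordinary reduction at $p$. Let $G$ be the group attached to it in \S\ref{sec:curves}.

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $r\geq1$ be the transcendence degree of $L$. Then $L$ is the function field of an integral affine $\Q$-scheme with an \'etale map to $\mathbb A^r$. Enlarge $k_1$ so that this scheme has a $k_1$-point, and let $u_1,\ldots,u_r$ be the coordinates of $\mathbb A^r$, translated to vanish there. By the implicit function theorem, its coordinate ring embeds in the ring of power series in the $u_i$ over $k_1$ which converge $v$-adically on a fixed polydisc around $0$. Substituting $u_i=p^jx_i$ for a large integer $j$, we obtain an embedding $L\subset K_1$.

Now construct $\hat K$, $k$ and the $\alpha_\nu$ as in \S\ref{sec:curves}. The compositum $K=L\cdot k(C)$ in $\hat K$ is finite over $L$, because $x_1\in L\cdot k_1$. The $\alpha_\nu$ are pairwise inequivalent over $\hat K$, and hence over $K$.

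For the last assertion, let $G'$ be the Weil restriction of $G$ from $K$ to $L$. The bijections $\HG^1(L,G')=\HG^1(K,G)$ and $\HG^1(L(t),G')=\HG^1(K(t),G)$ are compatible with specialization. So the $\alpha_\nu$ give infinitely many classes in $\HG^1(L,G')/R$.
\end{proof}

\subsection{Zero-cycles and complex surfaces}
We keep $C$ and $G$ as in \S\ref{sec:fg}, so that $J=C$.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
(1) Let $K=k(C)$. Since $\HG^1(K,\SL_l)$ is trivial, $\alpha_\nu$ is the fiber of $\SL_l\to\SL_l/G$ at a $K$-point $\omega_\nu$. This point is unique up to the action of $\SL_l(K)$, and so up to $R$-equivalence.

The complete field $\hat K$ is large. By \cite[Theorem 23]{Kol04}, two $R$-equivalent points of a smooth projective rationally connected variety of dimension at least $3$ over a large field of characteristic $0$ lie on a single rational curve over that field. A rational curve on $X_{\hat K}$ through $\omega_\nu$ and $\omega_{\nu'}$ meets $\SL_l/G$, and so makes $\alpha_\nu$ and $\alpha_{\nu'}$ equivalent over $\hat K$. Hence the $\omega_\nu$ are distinct in $X(K)/R$.

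On the other hand, $\tau(\,\cdot\,,P)$ is a $G$-torsor over the semilocal ring of $J_K$ at $Q_1$ and $Q_\nu$. It is therefore the pullback of $\SL_l\to\SL_l/G$ under a morphism, which extends to a morphism $\varphi:J_K\to X_K$. Thus, in $\CH_0(X_K)$,
\[ [\omega_\nu]-[\omega_1]=\varphi_*\bigl([Q_\nu]-[Q_1]\bigr)=(\nu-1)\,\varphi_*\bigl([\iota]-[0]\bigr). \]
The variety $X$ is dominated with degree $|G|$ by a rational variety, so $|G|$ kills the classes of degree zero in $\CH_0(X_K)$, cf.\ \cite[\S6]{CTC}. So the points $\omega_\nu$ with $\nu\equiv1\bmod|G|$ are all rationally equivalent.

(2) Extend $v$ to a real valuation of $\CC$ with uncountable residue field, for example through the Gauss valuation on a transcendence basis. Let $K=\CC(C\times Y)$. Consider the product of the smooth model of $C$ with the model \eqref{equ:Y} of $Y$. As $p\nmid m$, the functions $x_1,g$ are \'etale coordinates at the generic point of its special fiber. The local ring at that point defines an extension of $v$ to $K$ with the same value group. The derivations $D_1=\partial/\partial x_1$ and $D_2=g\,\partial/\partial g$ do not decrease this valuation.

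Let $P\in Y(K)$ be the second projection, and let $Q=Q'+\iota$, where $Q'\in J(\CC)$ lies in the image of $\UU$. Then $(Q,P)\in\UU(K)$. As in \S\ref{sec:curves}, $\ell(f(Q))=(u,0)$ with $v(u)=0$, while $\ell(g(P))=(0,1)$. By Theorem \ref{thm:invariant}, the class of $\tau(Q,P)$ determines the reduction of $Q'$. These reductions include all points of a dense open subset of the reduction of $J$ over an uncountable algebraically closed field. So $\HG^1(K,G)/R$ is uncountable.
\end{proof}

\end{document}
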